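# Alternating and symmetric quotients of Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the central quotient of an irreducible Artin group of spherical type is residually alternating or symmetric. We also prove that every non-abelian Artin group, spherical or not, maps onto an alternating or symmetric group in infinitely many degrees. This treats the large degree side of a problem whose first case was settled by Artin.

AMS Subject Classification: Primary 20F36; Secondary 20B15, 20E26. Keywords: Braid groups, Artin groups, symmetric groups, primitive groups, residual properties.

## 1. Introduction

Two classical theorems show that the braid group $\mathrm{Br}_n$ has very few permutation representations of small degree.

**Theorem 1.1** (Artin, [Art]). *For $n\ge5$, every epimorphism $\mathrm{Br}_n\to\mathrm{Sym}_n$ is the standard one followed by an automorphism of $\mathrm{Sym}_n$.*

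**Theorem 1.2** (Lin, [Lin]). *For $6<n<m<2n$, every transitive homomorphism $\mathrm{Br}_n\to\mathrm{Sym}_m$ has cyclic image.*

Let $\Gamma$ be a Coxeter graph on $\{1,\dots,n\}$ with Coxeter matrix $(m_{i,j})$, and write $[a,b\rangle^m$ for the word $aba\cdots$ of length $m$. The *Artin group* $A$ of type $\Gamma$ has generators $\sigma_1,\dots,\sigma_n$ and relations $[\sigma_i,\sigma_j\rangle^{m_{i,j}}=[\sigma_j,\sigma_i\rangle^{m_{i,j}}$ for $m_{i,j}\ne\infty$. It is *irreducible* when $\Gamma$ is connected, and of *spherical type* when the Coxeter group $W$ is finite. Call a group a *giant* of *degree* $m$ if it is isomorphic to $\mathrm{Alt}_m$ or $\mathrm{Sym}_m$ with $m\ge5$.

Cohen and Paris [CP] extended Theorem 1.1 by classifying the epimorphisms $A\to W$ in irreducible spherical type. The smallest non-abelian quotients of these groups are now known as well [Kol, GHP, H+]. Linear representations supply large quotients of Lie type; see for instance [Est]. It remains to ask what happens to Artin's problem when $A$ is fixed and the degree grows. We show that the epimorphisms onto giants then become numerous enough to separate all elements of $A$ modulo the center $Z(A)$.

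**Theorem 1.3.** *Let $A$ be an irreducible Artin group of spherical type, and let $a\in A\setminus Z(A)$. There are epimorphisms $\varphi$ from $A$ onto giants of arbitrarily large degree such that $\varphi(a)\ne1$.*

**Theorem 1.4.** *Every non-abelian Artin group has giant quotients of arbitrarily large degree.*

**Corollary 1.5.** *Let $A$ be an irreducible Artin group of spherical type. Its commutator subgroup is residually alternating. If $H$ is a subgroup of finite index, such as the colored Artin group $\mathrm{Ker}(A\to W)$, then $H/(H\cap Z(A))$ is residually a giant.*

Results of this kind are known for free products [TW], which covers rank two, for right-angled Artin groups [Bur], and for $\mathrm{Out}(F_n)$ [Gil]. Roberts and Venkatesh [RV] obtain giants from Hurwitz actions, but their number of strands must be large compared with the finite group used. The closest result is due to Hanany [Han], who proved that $F_2$ has infinitely many characteristic alternating quotients. In particular, $\mathrm{Br}_4$ has infinitely many giant quotients which do not factor through $\mathrm{Br}_3$. We know of no earlier proof that $\mathrm{Br}_n$ has infinitely many giant quotients for each $n\ge5$.

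Following Meiri and Puder [MP] and Hanany, we recognize a giant by finding an element with many fixed points in a primitive group. This step depends on the classification of finite simple groups. Those authors first prove primitivity on an explicitly described set. Our method needs no description of an orbit: we construct one point with prescribed periods under the generators, and show that any non-trivial primitive quotient of its orbit yields a giant. In return, we determine neither the degrees, nor whether the giants are alternating or symmetric.

Section 2 contains the permutation group criterion, and Section 3 the proof of Theorem 1.4. In Section 4 we study a faithful polynomial action whose linear part is, up to signs, the action on $\mathbf Z\times T$ used in [CP], where $T$ is the set of reflections. Section 5 proves Theorem 1.3 for types $A_n$, $D_n$, $E_n$, $F_4$, $H_3$, $H_4$. Rank two, type $B_n$ and Corollary 1.5 are treated in Section 6.

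## 2. A criterion for giant quotients

Groups act on sets from the right. For a prime $\ell$, the *$\ell$-part* of a permutation $s$ of a finite set is its component of $\ell$-power order in $\langle s\rangle$. It moves $x$ exactly when $\ell$ divides the length of the $s$-cycle of $x$. On a cycle of $s$, any power of $s$ is a product of powers of the $\ell$-parts, where $\ell$ runs over the primes dividing the order of that power on the cycle.

Let $G=\langle s_1,\dots,s_n\rangle$ be a transitive permutation group on a finite set $\Omega$ with $|\Omega|\ge2$, and fix $z\in\Omega$. Let $V$ be a finite set partitioned into non-empty subsets $J_1,\dots,J_n$. Suppose given a power $\psi_v$ of $s_i$ for each $v\in J_i$, and one further power $\chi_i$ of each $s_i$. We use the following terms.

- A point is an *exit* if some $\psi_v$ fixes it.
- An element of $G$ is *visible* if some element of its normal closure takes $z$ to an exit.
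- We write $v\to w$ if $\psi_w$ fixes a point of the cycle $z\langle\psi_v\rangle$.

**Proposition 2.1.** *Let $p\ge5$ be a prime and $d$ an integer with $|\Omega|\le p^d<2^p$. Assume the following.*

*(C1) There is a chain of arrows from any element of $V$ to any other.*

*(C2) The $\psi_v$ and the stabilizer of $z$ generate $G$.*

*(C3) Each $\chi_i$ is visible, and no point is moved by $\chi_i$ and by all the $\psi_v$ with $v\in J_i$.*

*(C4) Each $\psi_v$ and each $\chi_i$ is a $d!$-th power in $G$.*

*(C5) Some $\psi_v$ has $p$-power order and fixes at least $|\Omega|/\sqrt p$ points.*

*Then $G$ has a giant quotient of degree at least $p$ in which all visible elements are non-trivial.*

The proof rests on the following result.

**Theorem 2.2** (Burness, Guralnick, [BG, Corollary 2]). *Suppose that a finite primitive group has an element of prime order $p$ fixing a proportion greater than $1/\sqrt{p+1}$ of the points. Then the group lies between $(\mathrm{Alt}_m)^r$ and $\mathrm{Sym}_m\wr\mathrm{Sym}_r$ for some $r\ge1$, and acts by the product action on $\Lambda^r$, where $\Lambda$ is the set of $k$-subsets of $\{1,\dots,m\}$ for some $k$.* $\square$

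**Proof of Proposition 2.1.** Let $D\ni z$ be a block for some subgroup containing all the $\psi_v$. If $D$ contains an exit, then some $\psi_v$ stabilizes $D$. If $\psi_v$ stabilizes $D$ and $v\to w$, then $D$ contains a fixed point of $\psi_w$, so $\psi_w$ stabilizes $D$. Thus (C1) gives:

$(*)$ *If $D$ contains an exit, or is stable under one $\psi_v$, then it is stable under all the $\psi_v$.*

Choose a maximal proper block $\bar z$ of $G$ containing $z$. Let $\bar G$ be the primitive group induced on the set $\bar\Omega$ of its translates. By (C2) and $(*)$, each $\psi_v$ moves $\bar z$, and $\bar z$ contains no exit. Hence visible elements are non-trivial in $\bar G$.

A block containing a fixed point is fixed. So, by (C5), Theorem 2.2 applies to a suitable power of some $\psi_v$, and $\bar\Omega=\Lambda^r$. As $2^r\le|\Omega|<2^p$, we have $r<p$. Since $p$ divides $|\bar G|$, it follows that $p\le m\le|\Lambda|$, whence $r\le d$. By (C4), the $\psi_v$ and $\chi_i$ belong to the preimage $G^0$ of the base group $(\mathrm{Sym}_m)^r$. It remains to show that $r=1$.

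Fix $i$. Being visible, $\chi_i$ acts non-trivially on some factor of $\Lambda^r$, say the $j$-th. Suppose that each $\psi_v$ with $v\in J_i$ moves a coordinate of $\bar z$ other than the $j$-th. Replace the $j$-th coordinate of $\bar z$ by one that $\chi_i$ moves. The resulting point, and so any of its preimages in $\Omega$, is moved by $\chi_i$ and by all these $\psi_v$. This contradicts (C3). Hence some $\psi_v$ moves only the $j$-th coordinate of $\bar z$.

Let $D\subset\Omega$ be the preimage of the set of points agreeing with $\bar z$ outside the $j$-th coordinate. It is a block for $G^0$ and is stable under $\psi_v$. By $(*)$, every $\psi_w$ moves precisely the $j$-th coordinate of $\bar z$. So $j$ depends on none of our choices, and each $\chi_i$ acts non-trivially on the $j$-th factor only.

Since $s_i$ commutes with $\chi_i$, it fixes the index $j$. Thus $G$ fixes $j$. A primitive group permutes the factors transitively, so $r=1$. $\square$

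## 3. Artin groups of arbitrary type

Assume that all labels of $\Gamma$ are finite. An *unfolding* of $\Gamma$ is a graph $\tilde\Gamma$ whose vertex set $V$ is partitioned into non-empty independent sets $J_1,\dots,J_n$, such that the subgraph on $J_i\cup J_j$ is a disjoint union of paths with $m_{i,j}-1$ vertices each. Let $\tilde A$ be the Artin group of $\tilde\Gamma$, with all edges labelled $3$, and denote its generators by $\tau_v$. Then
$$\sigma_i\mapsto\prod_{v\in J_i}\tau_v$$
defines a homomorphism $A\to\tilde A$ [Cri].

**Proposition 3.1.** *Suppose that $\Gamma$ is connected, that $n\ge2$, and that all its edges have odd labels. Then $A$ has giant quotients of arbitrarily large degree.*

**Proof.** *The action.* Take sets $J_i$ whose common size is divisible by $(m_{i,j}-1)/2$ for every edge of $\Gamma$, and join them by paths as required. A connected component of the result is a connected unfolding $\tilde\Gamma$. Put $M=|V|$.

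We use the geometric representation of [PV, CrP]. Take an oriented annulus with core $a_v$ for each $v\in V$, and glue two annuli along a square for each edge of $\tilde\Gamma$. Arrange that adjacent curves $a_v,a_w$ have intersection number $+1$ when $v\in J_i$, $w\in J_j$ and $i<j$. Call the resulting surface $\Sigma$, and let $\tau_v$ act as the Dehn twist about $a_v$.

For a finite group $K$, this gives an action of $A$ on the conjugacy classes of homomorphisms $\rho:\pi_1\Sigma\to K$. We need two standard properties of twists.

(a) If $\rho(a_v)^t=1$, then $\tau_v^t$ fixes the class of $\rho$.

(b) If $w$ is not adjacent to $v$, then $\tau_v$ preserves the conjugacy class of $\rho(a_w)$. If $w$ is adjacent to $v$, then $\tau_v^t$ changes it to the class of $\rho(a_w)\rho(a_v)^{\varepsilon t}$. Here both loops are based at their crossing, and $\varepsilon=\pm1$ depends only on the sets $J_i\ni v$ and $J_j\ni w$.

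*The base point.* Assign the integers $M+1,\dots,2M$ bijectively to the vertices, and call them $d_v$. For large $x$, choose distinct primes $\ell_v\in[x,2x]$ congruent to $1$ modulo $(2M)!$. By Linnik's theorem on the least prime in a progression, there is a prime $q\le x^C$ of order $d_v$ modulo $\ell_v$ for every $v$, with $C$ independent of $x$. Set $K=\mathrm{GL}_{2M}(q)$.

If $\ell_v$ divides the order of an element of $K$, its characteristic polynomial has an irreducible factor of degree $d_v>M$. So the order of an element of $K$ is divisible by at most one $\ell_v$.

Let $g_v\in K$ be the direct sum of an identity matrix and, on the first $d_v$ coordinates, the companion matrix of an element of order $\ell_v$ in $\mathbf F_{q^{d_v}}$. The matrices $g_v$ and $g_w$ differ in at most $|d_v-d_w|+1\le M$ columns. So $g_wg_v^{-1}-1$ has rank at most $M$, and no $\ell_u$ divides the order of $g_wg_v^{-1}$.

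The surface retracts onto the graph $\bigcup a_v$. Label one arc of each $a_v$ by $g_v$ and its other arcs by $1$. This defines a class $z$ for which the holonomy of $a_v$, based at any of its crossings, is $g_v$.

Let $\Omega=zA$, and let $G$ be the group induced on it. Then $|\Omega|\le x^d$, with $d$ independent of $x$. For $v\in J_i$, let $\psi_v$ be the $\ell_v$-part of $\sigma_i$. Let $\chi_i$ be the $\ell_w$-part of $\sigma_i$ for some $w\notin J_i$.

*The conditions.* By (a), the length of the $\sigma_i$-cycle of $z$ divides $\prod_{v\in J_i}\ell_v$, and $z\langle\psi_v\rangle=z\langle\tau_v\rangle$. The first statement gives (C2).

Let $w\in J_j$ be adjacent to $v$. At the point $z\tau_v^{-\varepsilon}$, the holonomy of $a_u$, for $u\in J_j$, is conjugate to $g_ug_v^{-1}$ if $u$ is adjacent to $v$, and to $g_u$ otherwise. None of these has order divisible by $\ell_w$, so $\psi_w$ fixes this point. This proves (C1), and also that $|\Omega|\ge2$.

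All the $\sigma_i$ are conjugate. So $\chi_i$ is conjugate to some $\psi_w$, and is therefore visible. At any point, the $|J_i|$ holonomies $\rho(a_v)$, $v\in J_i$, involve at most $|J_i|$ of our primes. By (a), this gives (C3).

Condition (C4) holds once $x>d$. By (C3), one of $\chi_1$ and the $\psi_v$, $v\in J_1$, fixes at least $|\Omega|/M$ points. This element is conjugate to some $\psi_w$, so (C5) holds with $p=\ell_w$ when $x\ge M^2$. For large $x$, Proposition 2.1 now gives a giant quotient of degree at least $x$. $\square$

The following theorem takes care of the Coxeter graphs without odd labels.

**Theorem 3.2** (Tamburini, Wilson, [TW]). *A free product of two non-trivial residually finite groups, not both of order $2$, is residually alternating.* $\square$

**Proof of Theorem 1.4.** Suppose that some edge has an odd label. Kill the generators which are not joined to this edge by a path of odd labels. Then make two remaining generators commute whenever their label is even or infinite. Proposition 3.1 applies to the quotient.

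Otherwise, some edge has label $2k\ge4$ or $\infty$; in the latter case put $k=2$. Kill all generators except its two ends. This shows that $A$ maps onto
$$\langle a,b\mid (ab)^k\rangle\cong\mathbf Z*\mathbf Z/k\mathbf Z.$$
This group is infinite, finitely generated and residually alternating, so it has alternating quotients of arbitrarily large degree. $\square$

## 4. An action on sequences

In this section $\tilde\Gamma$ is of type $A_n$, $D_n$ or $E_n$, with vertex set $V$ and Artin group $\tilde A$. Write $s_v$ for the simple reflections, $\alpha_v$ for the simple roots, $w_0$ for the longest element and $\nu$ for its length. Define $v^*$ by $w_0\alpha_v=-\alpha_{v^*}$. For $w$ in the Weyl group, $\underline w\in\tilde A$ is its reduced positive lift.

The action below is the action on galleries of Deligne [De2] and Broué–Michel [BM], written in the coordinates of braid varieties [C+]. It is a commutative analogue of the action on bosonic extensions studied in [KKOP].

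Take the simply connected Chevalley group of type $\tilde\Gamma$, with its root homomorphisms $\varphi_v$ from $\mathrm{SL}_2$. Let $\theta$ be its pinned automorphism given by $v\mapsto v^*$. Put
$$b(t)=\begin{pmatrix}t&-1\\1&0\end{pmatrix},\qquad b_v(t)=\varphi_v(b(t)).$$
If $u\ne v$ are not adjacent, then $b_u(t)$ and $b_v(t')$ commute. If they are adjacent, a computation in $\mathrm{SL}_3$ gives
$$b_v(a)\,b_u(b)\,b_v(c)=b_u(c)\,b_v(ac-b)\,b_u(a).\tag{4.1}$$

Let $R$ be a commutative ring and $v_1\cdots v_l$ a reduced word for $w$. The product $b_{v_1}(t_1)\cdots b_{v_l}(t_l)$ determines the $t_j\in R$. Indeed, it is a product of root elements with parameters $\pm t_j$, for the distinct positive roots $\beta_j=s_{v_1}\cdots s_{v_{j-1}}\alpha_{v_j}$, times a fixed lift of $w$. Call $t_j$ the *coordinate with label* $\beta_j$.

By (4.1), the set $X_w(R)$ of these products does not depend on the word. Multiplication $X_w\times X_{w'}\to X_{ww'}$ is bijective when lengths add. Formula (4.1) also shows how the coordinates depend on the word:

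- a coordinate with simple label does not change;
- a coordinate with label $\beta$ changes by a sign and by a polynomial in coordinates whose labels have smaller height.

Let $X(R)$ be the set of sequences $x=(g_k)_{k\in\mathbf Z}$ in $X_{w_0}(R)$. Given $w$, write $g_k=g'_kg''_k$ with $g'_k\in X_w$ and $g''_k\in X_{w^{-1}w_0}$, and set
$$x\,\underline w=\big(g''_k\,\theta(g'_{k+1})\big)_{k\in\mathbf Z}.$$
This is a bijection of $X(R)$, and $(x\underline w)\underline{w'}=x\,\underline{ww'}$ when lengths add. So we obtain an action of $\tilde A$. It is given by polynomials with integer coefficients and commutes with the shift in $k$.

Denote by $c_{v,k}(x)$ the coordinate of $g_k$ with label $\alpha_v$, and by $c_v(x)$ the sequence $(c_{v,k}(x))_k$.

**Lemma 4.1.** *The action has the following properties.*

*(1) If $ws_v$ is longer than $w$, then $c_{v,k}(x\underline w)$ is the coordinate of $g_k$ with label $w\alpha_v$, for any reduced word of $w_0$ that begins with a word for $w$ followed by $v$.*

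*(2) We have $c_{v,k}(x\tau_v)=c_{v,k+1}(x)$, and $c_u(x\tau_v)=c_u(x)$ if $u\ne v$ is not adjacent to $v$.*

*(3) If $u$ is adjacent to $v$, then $y^{(t)}=c_{u,k}(x\tau_v^t)$ satisfies*
$$y^{(t+1)}+y^{(t-1)}=c_{v,k+t}(x)\,y^{(t)}\qquad(t\in\mathbf Z).$$

*(4) If $c_v(x)$ has period $N$ and $\big(b(c_{v,1}(x))\cdots b(c_{v,N}(x))\big)^t=1$, then $\tau_v^{Nt}$ fixes $x$.*

**Proof.** Part (1) is immediate from the definition, and implies the second half of (2). The first half holds because a final letter $v^*$ in a word for $w_0$ has label $\alpha_v$.

For (3), it suffices to treat $t=1$. Write $g_k=b_v(a)b_u(b)b_v(c)\cdots$. Then $y^{(0)}=c$ and $y^{(1)}=b$. The $k$-th term of $x\tau_v$ is $b_u(b)b_v(c)b_u(a')\cdots$, where $a'=c_{v,k+1}(x)$ by (2). Now (4.1) gives $y^{(2)}=a'b-c$.

For (4), put $c_k=c_{v,k}(x)$. By induction, the $k$-th term of $x\tau_v^j$ is
$$\big(b_v(c_k)\cdots b_v(c_{k+j-1})\big)^{-1}\,g_k\;\theta\big(b_v(c_{k+1})\cdots b_v(c_{k+j})\big).$$
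Both products are trivial when $j=Nt$. $\square$

Let $\mathcal O$ be the complex polynomial ring in the coordinates of all the $g_k$. The group $\tilde A$ acts on it by $(\gamma f)(x)=f(x\gamma)$. The next lemma is a commutative counterpart of the faithfulness theorem of [KKOP]. As in that paper, the proof uses intersections of subalgebras.

**Lemma 4.2.** *If $\gamma\in\tilde A$ fixes $c_{v,0}$ for every $v\in V$, then $\gamma=1$.*

**Proof.** Write $\eta\preceq\eta'$ when $\eta^{-1}\eta'$ is a positive word. Any two elements have a common lower bound for this order [BS]. Let $\mathcal O_1$ be the ring of functions of the $g_k$ with $k\ge0$, and put $\mathcal O_\eta=\eta\mathcal O_1$.

For a word of $w_0$ that begins with a word for $w$, the ring $\mathcal O_{\underline w}$ is obtained from $\mathcal O_1$ by omitting the coordinates of $g'_0$. In particular, $\eta\preceq\eta'$ implies $\mathcal O_{\eta'}\subset\mathcal O_\eta$.

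For $u\ne v$, let $\delta$ be $\tau_u\tau_v$ or $\tau_u\tau_v\tau_u$, according as $\tau_u$ and $\tau_v$ commute or not. Then
$$\mathcal O_{\tau_u}\cap\mathcal O_{\tau_v}=\mathcal O_\delta.\tag{4.2}$$
This is clear in the commuting case. In the other case, write $g_0=b_v(a)b_u(b)b_v(c)\cdots$. Then $\mathcal O_{\tau_v}=\mathcal O_\delta[b,c]$ and $\mathcal O_{\tau_u}=\mathcal O_\delta[ac-b,a]$. An element of both rings is independent of $a$ and is killed by $a\partial_b+\partial_c$. So it is also independent of $b$ and $c$.

Let $S$ be the set of all $\eta$ such that $\mathcal O_\eta$ contains every $c_{v,0}$. It is closed downwards, contains $1$, and contains no $\tau_v$. We claim that
$$\eta\preceq1\ \text{ and }\ \eta\tau_v\in S\quad\Longrightarrow\quad\eta\tau_v\preceq1 .$$
Argue by induction on the length of $\eta^{-1}$. The case $\eta=1$ is vacuous. Otherwise $\eta\tau_u\preceq1$ for some $u$, and we may assume $u\ne v$. By (4.2), $\eta\delta\in S$. One or two uses of the induction hypothesis, starting at $\eta\tau_u$, give $\eta\delta\preceq1$. As $\tau_v\preceq\delta$, the claim follows.

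Any element of $S$ is reached by a positive word from a common lower bound of itself and $1$. The claim therefore shows that $S=\{\eta:\eta\preceq1\}$. Since $\gamma S=S$, we get $\gamma=1$. $\square$

## 5. Artin groups of types $A_n$, $D_n$, $E_n$, $F_4$, $H_3$ and $H_4$

Let $\Gamma$ be one of these graphs, with $n\ge3$.

**Proposition 5.1.** *Theorem 1.3 holds for $\Gamma$.*

We use the standard unfolding $\tilde\Gamma$. It is $\Gamma$ itself in types $A,D,E$, and it is $E_6$, $D_6$, $E_8$ for $F_4$, $H_3$, $H_4$, respectively. Each $J_i$ has at most two elements. The map $A\to\tilde A$ is injective [Cri], and we regard $A$ as a subgroup of $\tilde A$.

Call a vertex of $\Gamma$ an *end* if it lies on a single edge and that edge has label $3$. Every vertex is joined to an end by a path of odd labels.

Fix $a\in A\setminus Z(A)$, and let $\mathcal N$ be its normal closure in $A$. Let $\mathcal C\subset\mathcal O$ be the subalgebra generated by all the $c_{v,k}$. Two lemmas precede the proof of Proposition 5.1. The first will make $a$ visible, and the second provides the base point.

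**Lemma 5.2.** *There are $a'\in\mathcal N$ and $v_0\in V$ such that $a'c_{v_0,0}\notin\mathcal C$.*

**Proof.** Suppose not. Then every $g\in\mathcal N$ preserves $\mathcal C$. By normality, it preserves $\gamma\mathcal C$ for all $\gamma\in A$.

Let $i$ be an end and $j$ its neighbor. Each $u\in J_j$ has a unique neighbor $\bar u\in J_i$. Let $\mathcal E$ be generated by the $c_{v,k}$ with $v\notin J_j$. Let $y^{(t)}$ be the family of functions $y^{(t)}_{u,k}=\sigma_i^tc_{u,k}$, for $u\in J_j$ and $k\in\mathbf Z$. By Lemma 4.1, $\sigma_i^t\mathcal C=\mathcal E[y^{(t)}]$ and
$$y^{(t+1)}_{u,k}+y^{(t-1)}_{u,k}=c_{\bar u,k+t}\,y^{(t)}_{u,k}.\tag{5.1}$$
The families $y^{(0)}$ and $y^{(1)}$ have different labels, so together they are algebraically independent over $\mathcal E$. By (5.1), the same holds for $y^{(t)},y^{(t+1)}$ and for $y^{(t-1)},y^{(t+1)}$. In particular, $g$ preserves $\mathcal E=\mathcal C\cap\sigma_i\mathcal C$.

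Fix $u\in J_j$, and write $g\,y^{(t)}_{u,0}=F_t(y^{(t)})$ with $F_t$ a polynomial over $\mathcal E$. Applying $g$ to (5.1) gives
$$F_{t+1}(y^{(t+1)})+F_{t-1}(y^{(t-1)})=(g\,c_{\bar u,t})\,F_t(y^{(t)}).\tag{5.2}$$
As $F_0\notin\mathcal E$, it involves some variable, say the one indexed by $(w,k)$. Denote the derivative in this variable by a prime.

Take $y^{(t)},y^{(t+1)}$ as independent variables in (5.2). Differentiation in $y^{(t+1)}_{w,k}$ gives $F'_{t+1}(y^{(t+1)})=F'_{t-1}(y^{(t-1)})$. By independence, both sides lie in $\mathcal E$. Differentiation in $y^{(t)}_{w,k}$ gives
$$c_{\bar w,k+t}\,F'_{t-1}=(g\,c_{\bar u,t})\,F'_t .$$
Multiply the equations for $t=0$ and $t=1$, and use $F'_{-1}=F'_1\ne0$ and $F'_0\ne0$. We obtain
$$(g\,c_{\bar u,0})(g\,c_{\bar u,1})=c_{\bar w,k}\,c_{\bar w,k+1}.$$
By unique factorization, $g\,c_{\bar u,0}$ is a scalar multiple of one of the two variables on the right.

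Thus $\mathcal N$ permutes the lines $\mathbf Cc_{v,k}$ with $v\in J_i$, and commutes with the shift. It acts on their span through the metabelian group $(\mathbf C^\times\times\mathbf Z)\wr\mathrm{Sym}(J_i)$. So the second derived subgroup $\mathcal N''$ fixes these functions. Being normal in $A$, it also fixes their translates under $A$.

This holds for every end. If $m_{i,j}$ is odd, then Lemma 4.1(1) shows that $[\sigma_i,\sigma_j\rangle^{m_{i,j}-1}$ maps the $c_{v,0}$ with $v\in J_i$ onto those with $v\in J_j$. Hence $\mathcal N''$ fixes every $c_{v,0}$, and $\mathcal N''=1$ by Lemma 4.2.

The group $A/Z(A)$ is acylindrically hyperbolic [CW], so it has no infinite solvable normal subgroup [Osi]. Therefore each commutator $[a,\gamma]$, $\gamma\in A$, has a non-trivial power in $Z(A)$. This power has exponent sum zero, while $Z(A)$ is generated by a positive word [BS]. So $[a,\gamma]$ has finite order. As $A$ is torsion-free [De1], $a$ is central, a contradiction. $\square$

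We now fix some constants. Choose $L\ge2$ such that $a'c_{v_0,0}$ involves at most $L$ consecutive terms $g_k$. Let $N_1>L$ be odd, and put
$$N_0=N_1+1,\qquad N=N_0N_1,\qquad d=\nu N,\qquad e=2N\,d!\,.$$
Let $\ell>d$ be a prime. In each $J_i$, call one vertex *parabolic* and the other, if there is one, *elliptic*.

Let $X_N\subset X$ be the set of sequences of period $N$. It is an affine space of dimension $d$, stable under $\tilde A$. For $x\in X_N$ put
$$h_v(x)=b(c_{v,1}(x))\cdots b(c_{v,N}(x)).$$

Number the vertices of $\Gamma$ so that $1$ is an end, $2$ is its neighbor, and $3$ is adjacent to $2$. For $i\ne1$, let $i^-$ be the neighbor of $i$ on the path to $1$. Define
$$\gamma_1=\sigma_3\sigma_2,\qquad\gamma_2=\sigma_1^{N_1},\qquad\gamma_i=\sigma_{i^-}\quad(i\ge3).$$

**Lemma 5.3.** *There is a point $z\in X_N$ with real algebraic coordinates which has the following properties.*

*(1) Each $c_v(z)$ has period $N_1$. The trace of $b(c_{v,1}(z))\cdots b(c_{v,N_1}(z))$ is $2$ if $v$ is parabolic, and $2\cos(2\pi N_1/\ell)$ if $v$ is elliptic.*

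*(2) For $v\in J_i$, the sequence $c_v(z\gamma_i)$ has period $N_0$.*

*(3) We have $|\mathrm{tr}\,h_v(z\gamma)|>2$ in each of these cases:*

- *(a) $\gamma=\tau_w^{N_1}$, with $w$ adjacent to $v$;*
- *(b) $\gamma=\gamma_i$, with $v\in J_i$;*
- *(c) $\gamma=\sigma_j$, with $v\in J_i$ and $m_{i,j}=3$;*
- *(d) $\gamma=\sigma_j\sigma_i^{e}$, with $v\in J_j$ and $m_{i,j}=3$;*
- *(e) $\gamma=a'$ and $v=v_0$.*

**Proof.** *The simple coordinates.* Consider real sequences $c_v$ of period $N_1$. The constant sequence $2$, respectively $2\cos(2\pi/\ell)$, satisfies (1). The derivative of the trace with respect to $c_{v,k}$ is the upper left entry $P_{v,k}$ of $b(c_{v,k+1})\cdots b(c_{v,k+N_1-1})$. At the constant sequence it equals $N_1$, respectively $\sin(2\pi N_1/\ell)/\sin(2\pi/\ell)$, and so is non-zero.

Near this sequence, the solutions of (1) therefore form a connected analytic manifold on which any $N_1-1$ entries are local coordinates. Points with algebraic entries are dense in it.

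View $a'c_{v_0,0}$ as a polynomial in the non-simple coordinates. Some non-constant monomial has a non-zero coefficient in $\mathcal C$, and this coefficient involves at most $L\le N_1-1$ consecutive values of $k$. So we can fix algebraic solutions $c_v$ of (1) at which this coefficient, all its shifts, all the $P_{v,k}$ and all the $c_{v,k}$ are non-zero.

Let $Y\subset X_N(\mathbf R)$ be the affine space of points with these simple coordinates. By Lemma 4.1(3), for adjacent $v$ and $w$ we have on $Y$
$$c_{v,k}(x\tau_w^{N_1})=P_{w,k}\,c_{v,k}(x\tau_w)+\text{constant}.\tag{5.3}$$

*Condition (2).* Let $v\in J_i$. By Lemma 4.1(1) and (5.3), the function $c_{v,k}(x\gamma_i)$ on $Y$ depends only on $g_k$. It is a non-zero multiple of the coordinate with a certain label $\beta_v$, plus a polynomial in coordinates of smaller height.

For $i\ge2$, the root $\beta_v$ is the sum of $\alpha_v$ and the simple roots of the neighbors of $v$ in $J_{i^-}$. For $i=1$, it is the sum of $\alpha_v$, the root $\alpha_u$ of its neighbor $u\in J_2$, and the simple roots of the neighbors of $u$ in $J_3$. These roots are distinct and non-simple.

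Hence the functions $c_{v,k}(x\gamma_i)$ can replace the coordinates with labels $\beta_v$ in a polynomial coordinate system on $Y$. In this system, (2) defines a linear subspace $Y_0$. Any $N_0$ consecutive terms of a point of $Y$ also occur, in the same positions, in a point of $Y_0$.

*Condition (3).* We claim that in each of the five cases, every function $c_{v,k}(x\gamma)$ is non-constant on $Y_0$.

In cases (a), (b), (c) and (e), it depends on at most $L$ consecutive terms and is non-constant on $Y$. This follows from (5.3), Lemma 4.1(1) and our choice of the $c_v$. So it is non-constant on $Y_0$.

In case (d), let $w\in J_i$ be the neighbor of $v$, and put $y^{(t)}=c_{v,k}(x\sigma_j\sigma_i^t)$. By Lemma 4.1, $y^{(0)}=c_{v,k+1}(x)$ and $y^{(1)}=c_{w,k}(x)$ are non-zero constants, and
$$y^{(t+1)}=c_{w,k+t}(x\sigma_j)\,y^{(t)}-y^{(t-1)}.$$
The coefficients are non-constant by case (c). So the degree of $y^{(t)}$ on $Y_0$ increases strictly for $t\ge1$. This proves the claim.

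The trace of $b(f_1)\cdots b(f_N)$ is $f_1\cdots f_N$ plus a signed sum of products of proper subfamilies. It is therefore non-constant if all the $f_k$ are non-constant polynomials. So the finitely many traces in (3) are non-constant polynomials on $Y_0$. Along a general rational line, they all tend to infinity in absolute value. Take for $z$ a sufficiently distant rational point of that line. $\square$

**Proof of Proposition 5.1.** *The prime.* Let $K\subset\mathbf C$ be a Galois number field containing the coordinates of $z$, the $N\ell$-th roots of unity, and the eigenvalues of the matrices in Lemma 5.3(3). By Chebotarev's theorem, infinitely many primes $p$ lie below a prime of $K$ whose Frobenius element is complex conjugation. Take such a $p$ sufficiently large, and reduce modulo that prime.

Real numbers reduce into $\mathbf F_p$, so $z$ becomes a point of $X_N(\mathbf F_p)$. Moreover $p\equiv-1\pmod{N\ell}$. Each matrix in Lemma 5.3(3) becomes *split*, by which we mean that it has two distinct eigenvalues in $\mathbf F_p$. The order of a split matrix divides $p-1$, and so is prime to $p\ell$.

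Let $\Omega=zA$, and let $G$ be the group induced on it. Then $|\Omega|\le p^d<2^p$. Put $\pi_v=p$ if $v$ is parabolic and $\pi_v=\ell$ if $v$ is elliptic. For $v\in J_i$, let $\psi_v$ be the $\pi_v$-part of $\sigma_i$. Put
$$\chi_i=\sigma_i^{N\,d!\,p(p+1)}.$$
Since $p,\ell>d$, condition (C4) holds. Lemmas 4.1(4) and 5.3(1) give the following facts.

(i) The element $\tau_v^{N_1\pi_v}$ fixes $z$, and $h_v(z)^{\pi_v}=1$.

(ii) If $v\in J_i$ and $\psi_v$ moves $x$, then $\pi_v$ divides the order of $h_u(x)$ for some $u\in J_i$.

(iii) If $\chi_i$ moves $x$, then $h_u(x)^{p(p+1)}\ne1$ for some $u\in J_i$.

The order of an element of $\mathrm{SL}_2(\mathbf F_p)$ divides $2p$, $p+1$ or $p-1$. So it has at most one of these three properties: being divisible by $p$, being divisible by $\ell$, and not dividing $p(p+1)$. With (ii) and (iii), this proves the second half of (C3). It also proves:

(iv) A point $x\in\Omega$ is an exit as soon as one $h_v(x)$ is split.

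Indeed, if $v\in J_i$, the other $|J_i|-1$ matrices $h_u(x)$, $u\in J_i$, cannot account for all $|J_i|$ primes.

*Condition (C1).* By (i) and the Chinese remainder theorem, the point $z'=z\tau_w^{N_1}$ lies in $z\langle\psi_w\rangle$. Let $v\in J_j$ be adjacent to $w$. For $u\in J_j$ adjacent to $w$, the matrix $h_u(z')$ is split by Lemma 5.3(3a). For any other $u\in J_j$, it equals $h_u(z)$, whose order divides $\pi_u\ne\pi_v$. By (ii), $\psi_v$ fixes $z'$, so $w\to v$. As $\tilde\Gamma$ is connected, (C1) holds. Also $z'\ne z$, so $|\Omega|\ge2$.

*Condition (C2).* Let $H$ be generated by the $\psi_v$ and the stabilizer of $z$. By (i), $z\sigma_i^{N_1}\in zH$, so $\sigma_i^{N_1}\in H$ for all $i$.

For $v\in J_i$, the sequence $c_v(z\gamma_i)$ has period $N_0$. The product of the matrices $b(c_{v,k}(z\gamma_i))$ over one such period commutes with the split matrix $h_v(z\gamma_i)$. So its order divides $p-1$, and $\sigma_i^{N_0(p-1)}$ fixes $z\gamma_i$. Now $N_1$ is prime to $N_0(p-1)$, because $N_1$ is odd and $p\equiv-1\pmod{N_1}$. Therefore
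$$\gamma_i\in H\quad\Longrightarrow\quad\sigma_i\in H .$$
Starting from $\gamma_2=\sigma_1^{N_1}$, we get $\sigma_2\in H$. By induction along the tree $\Gamma$, we get $\sigma_i\in H$ for $i\ge3$. Finally $\gamma_1\in H$, so $\sigma_1\in H$.

*Visibility.* Let $m_{i,j}=3$. By Lemma 5.3(3c), $\sigma_i^{N(p-1)}$ fixes $z\sigma_j$. As $p(p+1)\equiv2\pmod{p-1}$, we have $z\sigma_j\chi_i=z\sigma_j\sigma_i^e$. At this point the $h_v$ with $v\in J_j$ are split, by (3d). Applying $\sigma_j^{-1}$ only conjugates them. So $z\sigma_j\chi_i\sigma_j^{-1}$ is an exit by (iv), and $\chi_i$ is visible.

Every $\sigma_i$ is conjugate to a generator on an edge with label $3$. Hence all the $\chi_i$ are visible, and (C3) is proved. By (3e) and (iv), $za'$ is an exit, so $a$ is visible as well.

*Condition (C5).* Let $F=\prod_{v\in J_2}\big((\mathrm{tr}\,h_v)^2-4\big)$, a polynomial on $X_N$ with integer coefficients. By Hilbert's basis theorem over $\mathbf Z$, the ideal generated by all its $A$-translates is generated by finitely many of them, say $\eta_1F,\dots,\eta_sF$. The number $s$ does not depend on $p$.

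Since $F(z\gamma_2)\ne0$, the translates of $F$ have no common zero in $\Omega$. So neither do the $\eta_jF$, and $F$ is non-zero at $|\Omega|/s$ or more points of $\Omega$. At such a point, the $h_v$ with $v\in J_2$ have order prime to $p$. By (ii), the point is fixed by $\psi_v$, where $v$ is the parabolic vertex of $J_2$. Thus (C5) holds when $p\ge s^2$.

Proposition 2.1 now gives a giant quotient of degree at least $p$ in which $a$ is non-trivial. $\square$

## 6. The remainder

Two families are left. They require no new construction.

**Proposition 6.1.** *Theorem 1.3 holds for the types $I_2(m)$, $m\ge3$, and $B_n$, $n\ge3$.*

**Proof.** In type $I_2(m)$, the group $A/Z(A)$ is $\mathbf Z/2\mathbf Z*\mathbf Z/m\mathbf Z$ for odd $m$, and $\mathbf Z*\mathbf Z/(m/2)\mathbf Z$ for even $m$. The normal closure of $a$ in this free product is infinite. So, for any $M$, it contains a non-trivial element killed by all homomorphisms to $\mathrm{Sym}_M$. Apply Theorem 3.2 to this element. We obtain an alternating quotient of degree greater than $M$ in which $a$ is non-trivial.

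The Artin group of type $B_n$ is a subgroup of index $n+1$ in the one of type $A_n$ [KP]. An element that is not central in the subgroup is not central in the larger group. In a giant of degree $m$, every subgroup of index less than $m$ contains $\mathrm{Alt}_m$. So the epimorphisms of Proposition 5.1 with $m>n+1$ restrict to epimorphisms onto giants. $\square$

There is nothing to prove in rank one. Thus Propositions 5.1 and 6.1 establish Theorem 1.3.

**Proof of Corollary 1.5.** The commutator subgroup of $A$ meets $Z(A)$ trivially, as the exponent sum shows. It maps onto $\mathrm{Alt}_m$ in every giant quotient of degree $m$. This gives the first statement. For the second, note that $H$ maps onto a giant whenever $m$ exceeds its index, and that $Z(A)$ maps trivially. $\square$
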